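\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dv}{\operatorname{div}}

\title[Constant $Q$-curvature and positive scalar curvature]{A Variational Proof of the Uniformization of $Q$-curvature with Positive Scalar Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S. Lee proved that a closed four-manifold with positive Yamabe invariant and positive total $Q$-curvature carries a conformal metric with constant $Q$-curvature and positive scalar curvature. He also proved two analogues for manifolds with umbilic boundary. We give a short proof of all three statements. We minimize the usual $Q$-curvature functional among conformal factors with nonnegative scalar curvature, and show by solving one linear second order equation that the minimizer is an unconstrained critical point. The proof uses no continuity method, blow-up analysis or degree theory, and does not need the positivity of the Paneitz operator.
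\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, compact, connected Riemannian manifold of dimension four, with scalar curvature $R$ and Ricci tensor $Ric$. Its $Q$-curvature and Paneitz operator are
\[
Q=\tfrac1{12}\big(-\Delta R+R^2-3|Ric|^2\big),\qquad
P_4\phi=\Delta^2\phi-\dv\big((\tfrac23Rg-2Ric)\nabla\phi\big).
\]
We mark the quantities belonging to $g_w=e^{2w}g$ by a subscript $w$. Then
\begin{equation}\label{eq:Qlaw}
P_4w+2Q=2Q_we^{4w}.
\end{equation}
On a closed manifold $k_p=\int_MQ\,dV$ is therefore a conformal invariant, like the total Gauss curvature of a surface. Conformal metrics of constant $Q$-curvature were constructed by Chang and Yang \cite{CY}, and more generally by Djadli and Malchiodi \cite{DM}. Gursky \cite{G} showed that the Chang--Yang theorem applies when $k_p$ and the Yamabe invariant
\[
Y(M,[g])=\inf_w\ \Vol(M,g_w)^{-1/2}\int_MR_w\,dV_w
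\]
are positive.

When $M$ has a boundary, Chang and Qing \cite{CQ1,CQ2} attached to it a third order curvature $T$ such that $k_{(P_4,P_3)}=\int_MQ\,dV+\oint_{\partial M}T\,dS$ is conformally invariant. We need $T$ only for totally geodesic boundaries, where
\begin{equation}\label{eq:T}
T=-\tfrac1{12}\,\partial_nR
\end{equation}
and $n$ is the inward unit normal. The relevant Yamabe invariant is Escobar's \cite{E},
\[
Y(M,\partial M,[g])=\inf_w\ \Vol(M,g_w)^{-1/2}\Big(\int_MR_w\,dV_w+6\oint_{\partial M}H_w\,dS_w\Big),
\]
where $H$ is the mean curvature, equal to $1$ for the unit ball. Uniformization theorems for the pair $(Q,T)$ are due to Ndiaye \cite{N1,N2} and to Catino and Ndiaye \cite{CN}.

\bigskip

These existence theorems do not give the sign of the scalar curvature of the solution. Lee \cite{Lee} supplied it in the following two theorems, of which we give a new proof.

\begin{theorem}\label{thm:closed}
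If $(M,g)$ is a closed four-manifold with $Y(M,[g])>0$ and $k_p>0$, then some conformal metric $g_w$ has constant $Q$-curvature and $R_w>0$.
\end{theorem}

\begin{theorem}\label{thm:boundary}
Suppose that the compact four-manifold $(M,g)$ has umbilic boundary, $Y(M,\partial M,[g])>0$ and $k_{(P_4,P_3)}>0$. Then there are conformal metrics $g_{w_1}$ and $g_{w_2}$, each with positive scalar curvature and totally geodesic boundary, such that
\[
\begin{cases}
Q_{w_1}\equiv k_{(P_4,P_3)}/\Vol(M,g_{w_1}),\\
T_{w_1}\equiv0,
\end{cases}
\qquad
\begin{cases}
Q_{w_2}\equiv0,\\
T_{w_2}\equiv k_{(P_4,P_3)}/\Vol(\partial M,g_{w_2}).
\end{cases}
\]
\end{theorem}

Our proof also allows $k_p=0$ and $k_{(P_4,P_3)}=0$.

Lee's proof has two steps. The first finds a metric with $R>0$ and $Q>0$ by a continuity method in the style of \cite{CGY,GHL}. It relies on the positivity of $P_4$ \cite{G,CN} and on the regularity theory for critical equations in \cite{UV}. The second step makes $Q$ constant by degree theory and blow-up analysis. On closed manifolds the second step can be replaced by the Chang--Yang theorem and a maximum principle of Gursky and Malchiodi \cite{GM}, in the form given by V\'etois \cite[Theorem 2.3]{V}. That shortcut still needs the first step. In dimensions at least five, Li \cite{Li} recently found another route to metrics with $R>0$ and $Q>0$; see also Hang \cite{H}. It uses the Hang--Yang identity \cite{HY} for the Green's function of the conformal Laplacian and the spectral theory of an associated integral operator.

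\bigskip

Our strategy is to impose $R_w\ge0$ as a constraint in the variational problem for constant $Q$-curvature. The constraint is convex, and it bounds $\int|\nabla w|^2$. Hence Adams' inequality gives a minimizer, whatever the spectrum of $P_4$. The point is that the constraint then has no effect. Informally, $Q_w=-\frac14|Ric_w|^2\le0$ on a region where $R_w$ vanishes, so raising $w$ there does not increase the functional to first order. Any variation can be made admissible by raising it suitably.

Apart from linear elliptic theory and the transformation laws, we quote two results: Adams' inequality on closed manifolds, and the solution of the Yamabe problem. The latter is also used in \cite{Lee}. It serves only to choose the background metric and to bound the total $Q$-curvature.

Several ingredients come from earlier work. The functionals, and their minimization by Adams' inequality, are from \cite{CY,CQ2,N1,N2}. An infimum of the total $Q$-curvature over metrics with $R>0$ appears in \cite{GHL}. The gradient bound and the concluding maximum principle are used in \cite{Lee}, and the latter also in \cite{GM}. The sign of $Q$ for scalar-flat metrics underlies \cite{HY}. The general scheme of showing that a constrained extremal is a free critical point is familiar from complex Monge--Amp\`ere equations \cite{BBGZ}. What we add is the argument of Section \ref{sec:free}.

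Part 1 treats closed manifolds. We find the constrained minimizer in Section \ref{sec:prelim}, remove the constraint in Section \ref{sec:free}, and prove Theorem \ref{thm:closed} in Section \ref{sec:proof1}. Part 2 runs the same argument under the Neumann condition. Section \ref{sec:bprelim} contains the boundary identities and inequalities, Section \ref{sec:bfree} produces the critical points, and Section \ref{sec:proof2} proves Theorem \ref{thm:boundary}.

\part{Closed manifolds}

\section{Preliminaries}\label{sec:prelim}

Assume $Y(M,[g])>0$ and $k:=k_p\ge0$. Put $J=R/6$, and let $E$ be the traceless Ricci tensor. The definition of $Q$ reads
\begin{equation}\label{eq:QJ}
2Q=-\Delta J+\tfrac32J^2-\tfrac12|E|^2 .
\end{equation}
Theorem \ref{thm:closed} is clear for the round sphere, so we exclude its conformal class. By Aubin \cite{Au} and Schoen \cite{S}, the class $[g]$ then contains a metric of constant scalar curvature $R>0$ with $R^2\Vol(M)<384\pi^2$, the value for the round sphere. We take it as the background metric $g$. Integrating \eqref{eq:QJ} gives Gursky's bound \cite{G}:
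\begin{equation}\label{eq:gap}
k\le\tfrac1{48}R^2\Vol(M)<8\pi^2 .
\end{equation}

Unmarked integrals and norms are taken over $(M,g)$, and $\overline w$ is the mean of $w$. Let $X=W^{2,2}(M)$. We have $\|w-\overline w\|_{W^{2,2}}\le C\|\Delta w\|_2$ on $X$. Since $X\subset W^{1,4}$, the space $X\cap L^\infty$ is an algebra.

Adams' inequality \cite{Ad}, proved for closed manifolds in \cite{BCY,F}, states that on every closed connected Riemannian four-manifold $\int e^{32\pi^2w^2}\le C$ whenever $\overline w=0$ and $\|\Delta w\|_2\le1$. By Young's inequality,
\begin{equation}\label{eq:adams}
\log\int e^{4(w-\overline w)}\le\frac1{8\pi^2}\|\Delta w\|_2^2+C\qquad(w\in X).
\end{equation}
Applied to multiples of $w$, this bounds $e^w$ in every $L^p$, $p<\infty$, on bounded subsets of $X$. Together with Rellich's theorem, it follows that $\int e^{4w}$ is of class $C^1$ on $X$ and is continuous along weakly convergent sequences.

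Define
\begin{align*}
B(w,\phi)&=\int\Delta w\,\Delta\phi+(\tfrac23Rg-2Ric)(\nabla w,\nabla\phi),\\
F[w]&=B(w,w)+4\int Qw-k\log\int e^{4w}.
\end{align*}
Adding a constant to $w$ does not change $F$. The derivative of $F$ at $w$ is $2\ell_w$, where
\[
\ell_w(\phi)=B(w,\phi)+2\int Q\phi-2k\,\frac{\int e^{4w}\phi}{\int e^{4w}} .
\]
For $w,\phi\in X$ we also put
\[
j_w=J-\Delta w-|\nabla w|^2,\qquad D_w\phi=\Delta\phi+2\langle\nabla w,\nabla\phi\rangle .
\]
Both belong to $L^2$ and depend continuously on $w$ and $\phi$. For smooth $w$ they equal $e^{2w}J_w$ and $e^{2w}\Delta_w\phi$.

The structure of $Q$-curvature enters through the following inequality.

\begin{lemma}\label{lem:sign}
If $w\in X$ and $0\le\psi\in X\cap L^\infty$, then
\[
\ell_w(\psi)\le\int j_w\big(-D_w\psi+\tfrac32j_w\psi\big).
\]
\end{lemma}

\begin{proof}
Let $w$ and $\psi$ be smooth. Using $k\ge0$ and \eqref{eq:Qlaw}, and then \eqref{eq:QJ} for $g_w$, we get
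\[
\ell_w(\psi)\le\int2Q_w\psi\,dV_w\le\int J_w\big(-\Delta_w\psi+\tfrac32J_w\psi\big)\,dV_w ,
\]
which is the claim. In general, apply this to $e^{s\Delta}w$ and $e^{s\Delta}\psi$. These smooth functions converge to $w$ and $\psi$ in $X$ as $s\to0$, and $0\le e^{s\Delta}\psi\le\|\psi\|_\infty$. Along a sequence for which $e^{s\Delta}\psi\to\psi$ a.e., every term converges.
\end{proof}

\begin{proposition}\label{prop:min}
$F$ attains its minimum on $K=\{w\in X: j_w\ge0\text{ a.e.}\}$.
\end{proposition}

\begin{proof}
The set $K$ contains $0$. It is closed and convex, hence weakly closed. Let $w\in K$, normalized by $\overline w=0$. Integrating $j_w\ge0$ gives $\int|\nabla w|^2\le\int J$. With Poincar\'e's inequality this yields
\[
B(w,w)+4\int Qw\ge\|\Delta w\|_2^2-C .
\]
By \eqref{eq:adams}, $F[w]\ge(1-\frac k{8\pi^2})\|\Delta w\|_2^2-C$. So by \eqref{eq:gap} a normalized minimizing sequence is bounded in $X$. The term $\|\Delta w\|_2^2$ is weakly lower semicontinuous, and the other terms of $F$ are continuous along weakly convergent sequences. A weak subsequential limit is therefore a minimizer.
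\end{proof}

\section{Removal of the constraint}\label{sec:free}

In this section we fix $w\in K$ and write $j$, $D$, $\ell$ for $j_w$, $D_w$, $\ell_w$. We first invert the operator that appears in Lemma \ref{lem:sign}.

\begin{lemma}\label{lem:linear}
For every $0\le f\in L^4$ there is a function $0\le\psi\in X\cap L^\infty$ with
\[
-D\psi+\tfrac32j\psi=f .
\]
\end{lemma}

\begin{proof}
Since $\Delta w\le J$ and the heat semigroup preserves order,
\[
w=e^{\Delta}w-\int_0^1e^{s\Delta}\Delta w\,ds\ge e^{\Delta}w-J .
\]
Thus $w$ is bounded below, and so $e^{-w}\in X\cap L^\infty$. Let $L=-\Delta+J$ be the conformal Laplacian. For $v\in X\cap L^\infty$, the product rule gives
\[
(-D+j)(e^{-w}v)=e^{-w}Lv .
\]
It is therefore enough to find $0\le v\in X\cap L^\infty$ with
\begin{equation}\label{eq:v}
Lv+\tfrac12jv=e^wf ,
\end{equation}
and to set $\psi=e^{-w}v$.

The right side of \eqref{eq:v} is nonnegative, and it lies in $L^3$ because $e^w\in L^{12}$. Since $J>0$, $0\le j\in L^2$ and $W^{1,2}\subset L^4$, the form $\int|\nabla v|^2+(J+\frac12j)v^2$ is bounded and coercive on $W^{1,2}$. So \eqref{eq:v} has a weak solution $v\in W^{1,2}$, and testing with $\min(v,0)$ shows $v\ge0$. Let $v_0\in W^{2,3}\subset L^\infty$ solve $Lv_0=e^wf$. Then $L(v_0-v)=\frac12jv\ge0$ weakly, whence $v\le v_0$. Thus $v$ is bounded. Now \eqref{eq:v} gives $Lv\in L^2$, so $v\in X$.
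\end{proof}

\begin{proposition}\label{prop:free}
If $w$ minimizes $F$ on $K$, then $\ell=0$ on $X$.
\end{proposition}

\begin{proof}
We first claim that
\begin{equation}\label{eq:adm}
\ell(\eta)\ge0\quad\text{if $\eta\in X\cap L^\infty$ and $D\eta\le Cj$ for some constant $C>0$.}
\end{equation}
Indeed, for small $t>0$ the function $w_t=w+\log(1+t\eta)$ belongs to $X$, and
\[
j_{w_t}=j-\frac{t\,D\eta}{1+t\eta}\ge(1-2Ct)\,j\ge0 .
\]
Hence $w_t\in K$ and $F[w_t]\ge F[w]$. Since $(w_t-w)/t\to\eta$ in $X$ as $t\to0$, the claim follows.

Now let $\phi\in X$ be smooth and let $\varepsilon>0$. Note that $D\phi\in L^4$. Put
\[
f=\begin{cases}D\phi&\text{where }j<\varepsilon D\phi,\\0&\text{elsewhere.}\end{cases}
\]
Because $j\ge0$, we have
\[
0\le f\in L^4,\qquad D\phi-f\le j/\varepsilon,\qquad jf\le\varepsilon(D\phi)^2 .
\]
Let $\psi$ be given by Lemma \ref{lem:linear}. Then
\[
D(\phi+\psi)=D\phi-f+\tfrac32j\psi\le\big(\varepsilon^{-1}+\tfrac32\|\psi\|_\infty\big)\,j .
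\]
By \eqref{eq:adm} and Lemma \ref{lem:sign},
\[
0\le\ell(\phi)+\ell(\psi)\le\ell(\phi)+\int jf\le\ell(\phi)+\varepsilon\|D\phi\|_2^2 .
\]
Letting $\varepsilon\to0$ gives $\ell(\phi)\ge0$. The same holds for $-\phi$, and smooth functions are dense in $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:closed}}\label{sec:proof1}

Let $w$ minimize $F$ on $K$, and add a constant so that $\int e^{4w}=1$. By Proposition \ref{prop:free}, $w$ is a weak solution of
\[
P_4w+2Q=2ke^{4w}.
\]
All terms other than $\Delta^2w$ lie in $L^2$. Hence $w\in W^{4,2}\subset C^1$, and $w$ is smooth by bootstrapping. By \eqref{eq:Qlaw}, $Q_w\equiv k$.

We have $J_w\ge0$ because $w\in K$, and $-\Delta_wJ_w+\frac32J_w^2\ge0$ by \eqref{eq:QJ}. By the strong maximum principle, $J_w>0$ or $J_w\equiv0$. The second alternative is impossible, because
\begin{equation}\label{eq:nonzero}
\int j_we^w=\int Le^w=\int Je^w>0 .
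\end{equation}
Thus $R_w>0$. \qed

\part{Manifolds with umbilic boundary}

\section{Preliminaries}\label{sec:bprelim}

Assume that $\partial M\neq\emptyset$ is umbilic, $Y(M,\partial M,[g])>0$ and $k:=k_{(P_4,P_3)}\ge0$.

Suppose first that $M$ is conformally equivalent to the round hemisphere, and hence to the unit ball. The round metric serves as $g_{w_1}$. For $g_{w_2}$ we take the metric $e^{1-|x|^2}|dx|^2$ on the ball, studied by Ache and Chang \cite{AC}. Its conformal factor $w=\frac12(1-|x|^2)$ is biharmonic, so $Q=0$. The boundary is totally geodesic because $1+\partial_rw=0$ there. Finally $R=6e^{|x|^2-1}(4-|x|^2)>0$, and $T\equiv2$ by \eqref{eq:T}.

We now exclude this case. By Escobar \cite{E}, the class $[g]$ then contains a metric with constant $R>0$, $H=0$ and $R^2\Vol(M)<192\pi^2$, the value for the hemisphere. We take it as the background metric $g$. Umbilicity is conformally invariant, so the boundary is totally geodesic, and $T=0$ by \eqref{eq:T}. As in \eqref{eq:gap}, we get the bound of \cite{CN}:
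\begin{equation}\label{eq:bgap}
k=\int Q\le\tfrac1{48}R^2\Vol(M)<4\pi^2 .
\end{equation}

From now on
\[
X=\{w\in W^{2,2}(M):\partial_nw=0\}.
\]
This is the domain of the Neumann Laplacian, and $e^{s\Delta}$ denotes the Neumann heat semigroup. On $X$ we still have $\int\Delta w=0$ and $\|w-\overline w\|_{W^{2,2}}\le C\|\Delta w\|_2$. We define $B$, $j_w$, $D_w$ and $K$ by the same formulas as before.

For smooth $w\in X$, the boundary is totally geodesic for $g_w$, and $\partial_n|\nabla w|^2=0$. So \eqref{eq:T} gives
\begin{equation}\label{eq:Tlaw}
2T_we^{3w}=-\partial_nj_w=\partial_n\Delta w .
\end{equation}
Also $Ric(n,\nabla w)=0$ by the Codazzi equation. For smooth $w,\phi\in X$, integration by parts together with \eqref{eq:Qlaw} and \eqref{eq:Tlaw} now gives the first equality in
\begin{equation}\label{eq:green}
\begin{split}
B(w,\phi)+2\int Q\phi&=\int2Q_w\phi\,dV_w+\oint2T_w\phi\,dS_w\\
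&=\int\Big(-J_w\Delta_w\phi+\big(\tfrac32J_w^2-\tfrac12|E_w|_w^2\big)\phi\Big)\,dV_w .
\end{split}
\end{equation}
For the second, insert \eqref{eq:QJ} and integrate $\phi\,\Delta_wJ_w$ by parts twice. The boundary term $\oint\phi\,\partial_{n_w}J_w\,dS_w$ cancels the $T$-curvature term by \eqref{eq:T}.

To treat both problems together, let $(\Sigma,d)$ be either $(M,4)$ or $(\partial M,3)$. Inequalities of the following type appear in \cite{CQ2,N1,N2}. We deduce the form we need from \eqref{eq:adams}.

\begin{lemma}\label{lem:badams}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that
\[
\frac4d\log\int_\Sigma e^{d(w-\overline w)}\le\Big(\frac1{4\pi^2}+\varepsilon\Big)\|\Delta w\|_2^2+C_\varepsilon\qquad(w\in X).
\]
\end{lemma}

\begin{proof}
Assume $\overline w=0$, and first let $\Sigma=M$. Form the double $\widehat M$ using Fermi coordinates. The reflected metric $\hat g$ is $C^1$ because the boundary is totally geodesic. The even extension $\hat w$ lies in $W^{2,2}(\widehat M)$ because $\partial_nw=0$. Given $\delta>0$, choose a smooth metric $g'$ on $\widehat M$ so close to $\hat g$ in $C^1$ that
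\[
\int_{\widehat M}(\Delta_{g'}\hat w)^2\,dV_{g'}\le(2+\delta)\|\Delta w\|_2^2
\]
for all such $w$. This is possible since $\|w\|_{W^{2,2}}\le C\|\Delta w\|_2$. The mean of $\hat w$ with respect to $g'$ is at most $C\|\Delta w\|_2\le\delta\|\Delta w\|_2^2+C_\delta$. Now apply \eqref{eq:adams} on $(\widehat M,g')$, with $\delta$ small.

The case $\Sigma=\partial M$ follows from this one, because the $W^{1,1}$ trace inequality and H\"older's inequality give
\[
\oint e^{3w}\le C\int e^{3w}(1+|\nabla w|)\le C\Big(\int e^{4w}\Big)^{3/4}\big(1+\|\Delta w\|_2\big).\qedhere
\]
\end{proof}

\section{Removal of the constraint: manifolds with boundary}\label{sec:bfree}

On $X$ define
\[
F[w]=B(w,w)+4\int Qw-\frac{4k}d\log\int_\Sigma e^{dw},
\]
which is unchanged by adding constants. Lemma \ref{lem:badams} bounds $e^w$ in every $L^p(M)$ and $L^p(\partial M)$, $p<\infty$, on bounded subsets of $X$. Moreover, the restriction $X\to L^2(\Sigma)$ is compact. So the last term of $F$ is again $C^1$ and continuous along weakly convergent sequences. The derivative of $F$ at $w$ is $2\ell_w$, where now
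\[
\ell_w(\phi)=B(w,\phi)+2\int Q\phi-2k\,\frac{\int_\Sigma e^{dw}\phi}{\int_\Sigma e^{dw}} .
\]

\begin{proposition}\label{prop:bfree}
For either choice of $(\Sigma,d)$ there is $w\in K$ with $\ell_w=0$ on $X$.
\end{proposition}

\begin{proof}
We go through the four statements of Sections \ref{sec:prelim} and \ref{sec:free}.

Lemma \ref{lem:sign} holds for smooth functions by \eqref{eq:green} and $k\ge0$. The approximation step is unchanged, since the Neumann heat semigroup is smoothing, preserves order and constants, and is strongly continuous on $X$.

In Proposition \ref{prop:min}, the bound $\int|\nabla w|^2\le\int J$ holds because $\int\Delta w=0$. Lemma \ref{lem:badams} then gives
\[
F[w]\ge\Big(1-\frac k{4\pi^2}-k\varepsilon\Big)\|\Delta w\|_2^2-C\qquad(w\in K).
\]
By \eqref{eq:bgap} the coefficient is positive for small $\varepsilon$, so a minimizer on $K$ exists as before.

In Lemma \ref{lem:linear} we solve for $v$ and $v_0$ in $W^{1,2}(M)$, which imposes the Neumann condition weakly. The $W^{2,p}$ estimates for the Neumann problem give $v_0\in W^{2,3}$ and then $v\in X$. Since $\partial_nw=\partial_nv=0$, also $\psi=e^{-w}v\in X$.

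The proof of Proposition \ref{prop:free} now applies word for word. The variation $w+\log(1+t\eta)$ satisfies the Neumann condition, and smooth elements of $X$ are dense in $X$.
\end{proof}

\section{Proof of Theorem \ref{thm:boundary}}\label{sec:proof2}

Take $w$ from Proposition \ref{prop:bfree}, and add a constant so that $\int_\Sigma e^{dw}=1$. Put $h_0=\dv((\frac23Rg-2Ric)\nabla w)-2Q$ and
\[
(h,b)=\begin{cases}(h_0+2ke^{4w},\ 0)&\text{if }\Sigma=M,\\(h_0,\ 2ke^{3w})&\text{if }\Sigma=\partial M.\end{cases}
\]
Since $Ric(n,\nabla w)=0$, the equation $\ell_w=0$ says that
\begin{equation}\label{eq:weak}
\int\Delta w\,\Delta\phi=\int h\phi+\oint b\phi\qquad(\phi\in X).
\end{equation}
Here $h\in L^2$, and $b$ is the trace of a $W^{1,2}$ function. Taking $\phi=1$ gives the compatibility condition for the Neumann problem $\Delta z=h$, $\partial_nz=b$. This problem therefore has a solution $z\in W^{2,2}$. By \eqref{eq:weak}, $\Delta w-z$ is orthogonal to $\Delta X$, which consists of all $L^2$ functions of mean zero. So $\Delta w-z$ is constant, and $w\in W^{4,2}\subset C^1$. Iterating the Neumann estimates shows that $w$ is smooth up to the boundary, with
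\[
\Delta^2w=h,\qquad\partial_n\Delta w=b,\qquad\partial_nw=0 .
\]
Thus the boundary is totally geodesic for $g_w$. By \eqref{eq:Qlaw} and \eqref{eq:Tlaw},
\[
(Q_w,T_w)\equiv(k,0)\ \text{ if }\Sigma=M,\qquad(Q_w,T_w)\equiv(0,k)\ \text{ if }\Sigma=\partial M .
\]
Since $\Vol(\Sigma,g_w)=1$, these are the values required of $w_1$ and $w_2$.

In both cases $J_w\ge0$, and \eqref{eq:QJ} and \eqref{eq:T} give
\[
-\Delta_wJ_w+\tfrac32J_w^2\ge0\ \text{ in }M,\qquad\partial_{n_w}J_w=-2T_w\le0\ \text{ on }\partial M .
\]
The identity \eqref{eq:nonzero} remains valid because $\partial_nw=0$, so $J_w\not\equiv0$. The strong maximum principle gives $J_w>0$ in the interior. At a zero of $J_w$ on the boundary, Hopf's lemma would give $\partial_{n_w}J_w>0$, a contradiction. Hence $R_w>0$ on all of $M$. \qed

\begin{thebibliography}{BBGZ}

\bibitem[AC]{AC} A. G. Ache and S.-Y. A. Chang, Sobolev trace inequalities of order four, Duke Math. J. 166 (2017), 2719--2748.

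\bibitem[Ad]{Ad} D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, Ann. of Math. 128 (1988), 385--398.

\bibitem[Au]{Au} T. Aubin, \'Equations diff\'erentielles non lin\'eaires et probl\`eme de Yamabe concernant la courbure scalaire, J. Math. Pures Appl. 55 (1976), 269--296.

\bibitem[BBGZ]{BBGZ} R. Berman, S. Boucksom, V. Guedj and A. Zeriahi, A variational approach to complex Monge--Amp\`ere equations, Publ. Math. IH\'ES 117 (2013), 179--245.

\bibitem[BCY]{BCY} T. Branson, S.-Y. A. Chang and P. C. Yang, Estimates and extremals for zeta function determinants on four-manifolds, Comm. Math. Phys. 149 (1992), 241--262.

\bibitem[CN]{CN} G. Catino and C. B. Ndiaye, Integral pinching results for manifolds with boundary, Ann. Sc. Norm. Super. Pisa Cl. Sci. 9 (2010), 785--813.

\bibitem[CGY]{CGY} S.-Y. A. Chang, M. J. Gursky and P. C. Yang, An equation of Monge--Amp\`ere type in conformal geometry, and four-manifolds of positive Ricci curvature, Ann. of Math. 155 (2002), 709--787.

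\bibitem[CQ1]{CQ1} S.-Y. A. Chang and J. Qing, The zeta functional determinants on manifolds with boundary I, J. Funct. Anal. 147 (1997), 327--362.

\bibitem[CQ2]{CQ2} S.-Y. A. Chang and J. Qing, The zeta functional determinants on manifolds with boundary II, J. Funct. Anal. 147 (1997), 363--399.

\bibitem[CY]{CY} S.-Y. A. Chang and P. C. Yang, Extremal metrics of zeta function determinants on 4-manifolds, Ann. of Math. 142 (1995), 171--212.

\bibitem[DM]{DM} Z. Djadli and A. Malchiodi, Existence of conformal metrics with constant $Q$-curvature, Ann. of Math. 168 (2008), 813--858.

\bibitem[E]{E} J. F. Escobar, The Yamabe problem on manifolds with boundary, J. Differential Geom. 35 (1992), 21--84.

\bibitem[F]{F} L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, Comment. Math. Helv. 68 (1993), 415--454.

\bibitem[G]{G} M. J. Gursky, The principal eigenvalue of a conformally invariant differential operator, with an application to semilinear elliptic PDE, Comm. Math. Phys. 207 (1999), 131--143.

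\bibitem[GHL]{GHL} M. J. Gursky, F. Hang and Y.-J. Lin, Riemannian manifolds with positive Yamabe invariant and Paneitz operator, Int. Math. Res. Not. (2016), 1348--1367.

\bibitem[GM]{GM} M. J. Gursky and A. Malchiodi, A strong maximum principle for the Paneitz operator and a non-local flow for the $Q$-curvature, J. Eur. Math. Soc. 17 (2015), 2137--2173.

\bibitem[H]{H} F. Hang, A remark on the fourth order $Q$ curvature on manifolds with dimension at least 5, arXiv:2608.30073.

\bibitem[HY]{HY} F. Hang and P. C. Yang, Sign of Green's function of Paneitz operators and the $Q$ curvature, Int. Math. Res. Not. (2015), 9775--9791.

\bibitem[Lee]{Lee} S. Lee, Some uniformization problems for a fourth order conformal curvature, arXiv:2305.08027.

\bibitem[Li]{Li} M. Li, On the positivity of Yamabe invariant and Paneitz operator, arXiv:2608.09279.

\bibitem[N1]{N1} C. B. Ndiaye, Conformal metrics with constant $Q$-curvature for manifolds with boundary, Comm. Anal. Geom. 16 (2008), 1049--1124.

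\bibitem[N2]{N2} C. B. Ndiaye, Constant $T$-curvature conformal metrics on 4-manifolds with boundary, Pacific J. Math. 240 (2009), 151--184.

\bibitem[S]{S} R. Schoen, Conformal deformation of a Riemannian metric to constant scalar curvature, J. Differential Geom. 20 (1984), 479--495.

\bibitem[UV]{UV} K. Uhlenbeck and J. Viaclovsky, Regularity of weak solutions to critical exponent variational equations, Math. Res. Lett. 7 (2000), 651--656.

\bibitem[V]{V} J. V\'etois, Uniqueness of conformal metrics with constant $Q$-curvature on closed Einstein manifolds, arXiv:2210.07444.

\end{thebibliography}
\end{document}
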